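\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Bir}{Bir}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\set}[2]{\left\{\,#1 \mid #2\,\right\}}

\title[Birational Transformations via Pairs of Formulas]
{Algebraic Families of Birational Transformations via Pairs of Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

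\begin{abstract}
Regeta, Urech, and van Santen proved that the algebraic families of birational
transformations of an irreducible variety $X$ lift locally to a sequence of closed
morphisms $H_d \to \Bir(X)$, whose images determine the Zariski topology. We give a
short and elementary proof. Our varieties $H_d$ record a formula for a transformation
together with a formula for its inverse, so that neither a bound on the degree of the
inverse nor \'etale morphisms are needed. As an application, we obtain Chevalley's
theorem for $\Bir(X)$ without Hilbert schemes. The argument draws on ideas of
Blanc--Furter~\cite{BF13} and Furter--Kraft~\cite{FK18}.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be an irreducible variety over an algebraically closed field $\kk$, and let
$\Bir(X)$ be its group of birational transformations. While the automorphisms of an
affine variety form an ind-group \cite{FK18}, Blanc and Furter \cite{BF13} showed that
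no such structure describes the families in $\Bir(\PP^n)$ for $n \geq 2$. They also
found a substitute: a sequence of varieties mapping to $\Bir(\PP^n)$, to which every
family lifts locally.

The relevant notions go back to Demazure \cite{Dem70} and Serre \cite{Ser10}. Given a
variety $V$, consider an isomorphism $\theta \colon U_1 \to U_2$ over $V$ between dense
open subsets of $V \times X$, each of which projects onto $V$. The resulting birational
self-map of $V \times X$ is an \emph{algebraic family}. Its restrictions to the fibres
$\{v\} \times X$ define a map $V \to \Bir(X)$. Maps of this form are the
\emph{morphisms} to $\Bir(X)$, and their images are the \emph{algebraic subsets}. A
subset of $\Bir(X)$ is closed in the \emph{Zariski topology} if its preimage under
every morphism is closed.

\medskip

The purpose of this note is to give a simple proof of the following theorem of Regeta,
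Urech, and van Santen \cite[Theorem~1.1]{RUvS25}.

\begin{theorem}[Lemma~\ref{Lem.Lifting}, Corollary~\ref{Cor.Topology}]
\label{Thm.Main}
For every irreducible variety $X$ there are varieties $H_d$ and morphisms
$\pi_d \colon H_d \to \Bir(X)$, $d \geq 1$, with the following properties:
\begin{enumerate}[leftmargin=*]
\item \label{Thm.Main1} Each $\pi_d$ is a closed map. The closed algebraic subsets
$\pi_d(H_d)$ form an ascending chain with union $\Bir(X)$, and the Zariski topology is
the inductive-limit topology of this chain.
\item \label{Thm.Main2} If $\rho \colon V \to \Bir(X)$ is a morphism from a variety
$V$, then $V$ is covered by open subsets $V_i$ that admit morphisms of varieties
$\lambda_i \colon V_i \to H_{d_i}$ with $\rho|_{V_i} = \pi_{d_i} \circ \lambda_i$.
\end{enumerate}
\end{theorem}

The case $X = \PP^n$ is treated in \cite[Section~2]{BF13}, and the case of a factorial
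homogeneous coordinate ring in \cite{HM22}. Recently, Schaffler \cite{Sch26} extended
the construction and part~\eqref{Thm.Main2} to arbitrary fields, and Fong and Urech
\cite{FU26} applied the theorem to the topology of $\Bir(X)$ for ruled $X$.

The proofs in \cite{BF13, RUvS25, Sch26} share one strategy. There, $X$ is projective
and $H_d$ consists of the tuples of forms of degree $d$ that define a birational map.
Most of the effort goes into showing that this set is a variety and parametrizes an
algebraic family. This takes three steps:
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item \label{Step.a} The degree of the inverse is bounded in terms of $d$. This is
imported from \cite[Theorem~1.5]{BCW82} for $\PP^n$ and from
\cite[Proposition~2.2]{HS17} in general.
\item The tuples that define a generically \'etale map form an open set.
\item A family of rational maps whose members are birational can be inverted as a
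family. This uses the fibrewise criterion for \'etaleness and the characterization of
open immersions among \'etale morphisms.
\end{enumerate}
See \cite[Lemmas~3.1, 4.2]{RUvS25} and \cite[Theorems~2.6, 2.7, Lemma~2.9]{Sch26}.

Our proof contains none of these steps. We let $H_d$ be the set of \emph{pairs} $(f,g)$
of formulas of degree at most $d$ for a transformation and for its inverse. Then the
inverse family is part of the data. No bound relating the two degrees is required,
because an algebraic family comes with its inverse by definition, and so both can be
lifted. Nor does the second formula spoil closedness: for a given transformation, the
conditions on $f$ and on $g$ are linear equations on two projective spaces.

Several ingredients are borrowed. Pairs of mutually inverse endomorphisms are the
standard way to make the automorphism group of an affine variety an ind-group, see
\cite[Theorem~5.1.1]{FK18}. Pairs of rational maps occur as an auxiliary set in the
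proofs of \cite[Lemma~2.4]{BF13} and \cite[Lemma~4.2]{RUvS25}, where the inverse is
then projected away. Lifting by clearing denominators, and proving closedness by
cross-multiplication and completeness, are also taken from these two papers. Our
contribution is the observation that these last two arguments work on the space of pairs
itself, where the three steps above become unnecessary.

\medskip

The proof of Theorem~\ref{Thm.Main} ends with Section~\ref{Sec.Pairs}. The last two
sections are complements. The first gives a short proof of
\cite[Theorem~1.2]{RUvS25}, which was originally obtained from Hanamura's embedding of
$\Bir(X)$ into a Hilbert scheme \cite{Han87}.

\begin{theorem}[Corollary~\ref{Cor.Chevalley}]
\label{Thm.Chevalley}
Morphisms to $\Bir(X)$ send constructible sets to constructible sets.
\end{theorem}

Theorem~\ref{Thm.Main} is an existence statement, and our varieties $H_d$ differ from
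those of \cite{RUvS25}. In Section~\ref{Sec.Degree} we show, again directly, that one
can arrange to get the same filtration of $\Bir(X)$ as in that paper.

\section{Preliminaries}

The field $\kk$ has arbitrary characteristic. Varieties are reduced separated
$\kk$-schemes of finite type, and all of them except $X$ may be reducible. Points are
closed points, and locally closed subsets carry the reduced structure. Thus a morphism
of varieties is determined by its values on points, and it factors through every
locally closed subset containing its image.

We use two standard properties of the projection $\pr \colon T \times Y \to T$ for
varieties $T$ and $Y$. It is open, since the image of an open set $U$ is the union of
the open sets $\set{t \in T}{(t,y) \in U}$ for $y \in Y$. It is closed if $Y$ is
projective \cite[Theorem~II.4.9]{Har77}.

As $X$ is irreducible, an open subset of $V \times X$ that projects onto $V$ is dense
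in every fibre. So the density condition in the definition of an algebraic family is
automatic.

Let $X_0 \subseteq X$ be a non-empty affine open subset. An algebraic family on $X_0$
is also one on $X$. Conversely, if $\theta \colon U_1 \to U_2$ is an algebraic family
on $X$, then the open set $(V \times X_0) \cap \theta^{-1}(V \times X_0)$ meets every
fibre $\{v\} \times X$, again by irreducibility. Hence $\theta$ restricts to an
algebraic family on $X_0$. The identification $\Bir(X_0) = \Bir(X)$ therefore preserves
morphisms in both directions, and we assume from now on that
\[
X \subseteq \AA^n \ \text{is closed, with coordinate functions} \
x_1, \ldots, x_n \in \kk[X] \, .
\]

\section{\texorpdfstring{Parametrizing $\Bir(X)$ by pairs of formulas}
{Parametrizing Bir(X) by pairs of formulas}}
\label{Sec.Pairs}

In this section we prove Theorem~\ref{Thm.Main}. We construct the morphisms $\pi_d$ in
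Lemma~\ref{Lem.Pairs}, lift families in Lemma~\ref{Lem.Lifting}, and deduce the
topological statements in Corollary~\ref{Cor.Topology}.

\medskip

Let $A_d \subseteq \kk[X]$ be the span of the monomials of degree at most $d$ in
$x_1, \ldots, x_n$, and let $P_d$ be the projective space of lines in $A_d^{n+1}$.
Note that $P_d$ is a linear subspace of $P_{d+1}$.

\begin{definition}
A point $f = [f_0 : \cdots : f_n] \in P_d$ is a \emph{formula} for
$\varphi \in \Bir(X)$ if
\begin{equation}
\label{Eq.Formula}
f_i = f_0 \cdot \varphi^*(x_i) \quad \text{in $\kk(X)$, for $i = 1, \ldots, n$.}
\end{equation}
These equations force $f_0 \neq 0$, so $f$ determines
$\varphi = (f_1/f_0, \ldots, f_n/f_0)$. Let $H_d \subseteq P_d \times P_d$ be the set
of pairs $(f,g)$ such that $f$ is a formula for some $\varphi \in \Bir(X)$ and $g$ is a
formula for $\varphi^{-1}$. We define $\pi_d \colon H_d \to \Bir(X)$ by
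$\pi_d(f,g) = \varphi$.
\end{definition}

\begin{lemma}
\label{Lem.Pairs}
The subset $H_d \subseteq P_d \times P_d$ is locally closed, and $\pi_d$ is a morphism.
\end{lemma}

\begin{proof}
By lifting a basis of $A_d$ to polynomials, we regard the elements of $A_d$ as
functions on $\AA^n$. For $f \in P_d$ and $x \in \AA^n$ with $f_0(x) \neq 0$, put
\[
f(x) = \bigl( f_1(x)/f_0(x), \ldots, f_n(x)/f_0(x) \bigr) \in \AA^n \, .
\]
This is a morphism in $(f,x)$. Hence the following subsets of
$P_d \times P_d \times X$ are open:
\begin{align*}
U &= \set{(f,g,x)}{f_0(x) \neq 0 \ \text{and} \ g_0(f(x)) \neq 0} \, , \\
B &= \set{(f,g,x) \in U}{f(x) \notin X \ \text{or} \ g(f(x)) \neq x} \, .
\end{align*}
Since the projection $\pr$ to $P_d \times P_d$ is open, the first assertion follows
once we show that
\begin{equation}
\label{Eq.Difference}
H_d = \pr(U) \setminus \pr(B) \, .
\end{equation}

Fix $(f,g) \in P_d \times P_d$ and let $O \subseteq X$ be the fibre of $U$ over it. If
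$(f,g) \in H_d$, then $x \mapsto f(x)$ maps $\set{x \in X}{f_0(x) \neq 0}$ onto a dense
subset of $X$, so $O \neq \varnothing$. The equation $g(f(x)) = x$ holds on a dense
subset of $O$, hence on $O$. Thus $(f,g) \in \pr(U) \setminus \pr(B)$.

Conversely, let $(f,g) \in \pr(U) \setminus \pr(B)$. Then $O \neq \varnothing$, and
$x \mapsto f(x)$ is an injective morphism $\varphi \colon O \to X$. It is dominant,
because $\dim O = \dim X$. The field embedding
$\varphi^* \colon \kk(X) \to \kk(X)$ sends $g_i/g_0$ to $x_i$, so it is surjective.
Therefore $\varphi$ is birational and $g$ is a formula for $\varphi^{-1}$. This
proves~\eqref{Eq.Difference}.

For the second assertion, put
\[
U_1 = U \cap (H_d \times X) \, , \qquad U_2 = \set{(f,g,y)}{(g,f,y) \in U_1} \, .
\]
By definition, $H_d$ is stable under exchanging $f$ and $g$. So both sets are open in
$H_d \times X$, and both project onto $H_d$ by~\eqref{Eq.Difference}. Let
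$(f,g,x) \in U_1$ and $y = f(x)$. Then $g_0(y) \neq 0$, and \eqref{Eq.Difference} gives
$y \in X$ and $g(y) = x$. In particular $f_0(g(y)) \neq 0$, so $(f,g,y) \in U_2$. The
same holds with $f$ and $g$ exchanged. Hence
\[
(f,g,x) \mapsto (f,g,f(x)) \qquad \text{and} \qquad (f,g,y) \mapsto (f,g,g(y))
\]
are mutually inverse morphisms between $U_1$ and $U_2$. This algebraic family
induces~$\pi_d$.
\end{proof}

\begin{lemma}
\label{Lem.Lifting}
Let $\rho \colon V \to \Bir(X)$ be a morphism and let $v_0 \in V$. Then there are an
open neighbourhood $V_0$ of $v_0$, an integer $e \geq 1$, and a morphism of varieties
$(a,b) \colon V_0 \to H_e$ such that $\rho|_{V_0} = \pi_e \circ (a,b)$.
\end{lemma}

\begin{proof}
We may assume that $V$ is affine. Let $\theta \colon U_1 \to U_2$ induce $\rho$. Choose
$h \in \kk[V \times X]$ such that the principal open set $\{h \neq 0\}$ lies in $U_1$
and meets $\{v_0\} \times X$. On this set we can write
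\[
\theta(v,x) = \left( v, \frac{a_1(v,x)}{a_0(v,x)}, \ldots,
\frac{a_n(v,x)}{a_0(v,x)} \right) ,
\]
where $a_0$ is a positive power of $h$ and $a_0, \ldots, a_n \in \kk[V] \otimes A_e$
for all large $e$. On the open neighbourhood of $v_0$ where
$a_0(v, \cdot) \neq 0$ in $A_e$, we obtain a morphism to $P_e$ by setting
\[
a(v) = [a_0(v, \cdot) : \cdots : a_n(v, \cdot)] \, ,
\]
and $a(v)$ is a formula for $\rho(v)$. In the same way, $\theta^{-1}$ yields a formula
$b(v)$ for $\rho(v)^{-1}$ near $v_0$. Now intersect the two neighbourhoods and take $e$
large enough for both.
\end{proof}

In the next lemma, it is essential that we get a closed subset of
$V \times P_d \times P_d$, and not only of $V \times H_d$.

\begin{lemma}
\label{Lem.Fibre_product}
For every morphism $\rho \colon V \to \Bir(X)$ and every $d \geq 1$, the set
\[
\Gamma = \set{(v,f,g) \in V \times H_d}{\rho(v) = \pi_d(f,g)}
\]
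is closed in $V \times P_d \times P_d$.
\end{lemma}

\begin{proof}
The statement is local on $V$, so we may assume that $\rho = \pi_e \circ (a,b)$ as in
Lemma~\ref{Lem.Lifting}. A point $(v,f,g) \in V \times P_d \times P_d$ lies in $\Gamma$
if and only if $f$ is a formula for $\rho(v)$ and $g$ is a formula for $\rho(v)^{-1}$.
Since $a_0(v)$ and $b_0(v)$ are non-zero elements of the field $\kk(X)$, this is
equivalent by~\eqref{Eq.Formula} to
\[
f_i \, a_0(v) = f_0 \, a_i(v) \quad \text{and} \quad g_i \, b_0(v) = g_0 \, b_i(v)
\quad \text{in $A_{d+e}$, for $i = 1, \ldots, n$.}
\]
These bilinear equations define a closed subset of
$P_e \times P_e \times P_d \times P_d$, and $\Gamma$ is its preimage.
\end{proof}

\begin{corollary}
\label{Cor.Topology}
The maps $\pi_d$ are closed. The sets $Z_d = \pi_d(H_d)$ form an ascending chain of
closed algebraic subsets with union $\Bir(X)$. A subset $S \subseteq \Bir(X)$ is closed
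if and only if $S \cap Z_d$ is closed in $Z_d$ for all $d$.
\end{corollary}

\begin{proof}
Let $F \subseteq H_d$ be closed and let $\rho \colon V \to \Bir(X)$ be a morphism. The
set $\Gamma \cap (V \times F)$ is closed in $\Gamma$, hence in
$V \times P_d \times P_d$ by Lemma~\ref{Lem.Fibre_product}. Its image in $V$ is
$\rho^{-1}(\pi_d(F))$, and this image is closed because $P_d \times P_d$ is projective.
As $\rho$ was arbitrary, $\pi_d(F)$ is closed.

In particular, the algebraic subsets $Z_d$ are closed. They ascend because
$H_d \subseteq H_{d+1}$. They cover $\Bir(X)$ because every birational transformation
has a formula. Finally, assume that $S \cap Z_d$ is closed in $Z_d$ for all $d$. Then
every $\pi_d^{-1}(S)$ is closed. By Lemma~\ref{Lem.Lifting}, the preimage of $S$ under
any morphism is closed, so $S$ is closed. The converse is clear.
\end{proof}

This completes the proof of Theorem~\ref{Thm.Main}.

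\begin{remark}
The equations~\eqref{Eq.Formula} are linear in $f$, so every non-empty fibre of $\pi_d$
is a product of two projective spaces. In particular the fibres are connected, as are
those of the maps in \cite[Lemma~4.7]{RUvS25}.
\end{remark}

\section{\texorpdfstring{Images of morphisms to $\Bir(X)$}
{Images of morphisms to Bir(X)}}

Here we prove Theorem~\ref{Thm.Chevalley}. A set is \emph{constructible} if it is a
finite union of locally closed subsets. The idea is to cut $Z_d$ into varieties by
selecting for each transformation the formula with the smallest denominator.

\begin{proposition}
\label{Prop.Strata}
Each $Z_d$ is a finite disjoint union of locally closed subsets $S$, each of which is
the homeomorphic image under $\pi_d$ of a locally closed subset $T \subseteq H_d$.
\end{proposition}

\begin{proof}
Fix a complete flag $0 = L_0 \subset L_1 \subset \cdots \subset L_N = A_d$. For
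$\varphi \in Z_d$, let $\nu(\varphi) \geq 1$ be the least $p$ such that $\varphi$ has a
formula $f \in P_d$ with $f_0 \in L_p$. This formula is unique. Indeed, two independent
solutions of~\eqref{Eq.Formula} with $f_0 \in L_p$ would have a non-zero linear
combination with $f_0 \in L_{p-1}$.

Let $F_{p,q} \subseteq H_d$ be the closed subset where $f_0 \in L_p$ and
$g_0 \in L_q$. For $1 \leq p, q \leq N$, the set of $\varphi \in Z_d$ with
$\nu(\varphi) = p$ and $\nu(\varphi^{-1}) = q$ is
\[
S = \pi_d(F_{p,q}) \setminus \pi_d(F_{p-1,q} \cup F_{p,q-1}) \, .
\]
By Corollary~\ref{Cor.Topology}, it is locally closed and its preimage $T$ in $F_{p,q}$
is open in $F_{p,q}$. The continuous map $T \to S$ is bijective by the uniqueness
above. It is closed, being the restriction of the closed map $\pi_d|_{F_{p,q}}$ to a
full preimage.
\end{proof}

\begin{corollary}
\label{Cor.Chevalley}
If $\rho \colon V \to \Bir(X)$ is a morphism and $C \subseteq V$ is constructible, then
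$\rho(C)$ is constructible.
\end{corollary}

\begin{proof}
As $V$ is quasi-compact, Lemma~\ref{Lem.Lifting} gives $\rho(V) \subseteq Z_d$ for some
$d$. The set $C' = \pi_d^{-1}(\rho(C))$ is the projection of
$\Gamma \cap (C \times H_d)$ to $H_d$. It is constructible by
Lemma~\ref{Lem.Fibre_product} and Chevalley's theorem for varieties. Hence, for each
pair $S$, $T$ from Proposition~\ref{Prop.Strata}, the set
$\rho(C) \cap S = \pi_d(C' \cap T)$ is constructible.
\end{proof}

\section{Birational transformations of bounded degree}
\label{Sec.Degree}

In this section we compare our filtration with the one in \cite{RUvS25}. Let
$\Bir(X)_{\leq d}$ be the set of transformations that have a formula in $P_d$. The
homogeneous coordinate ring of the closure $\overline{X} \subseteq \PP^n$ is
\[
R = \bigoplus_{m \geq 0} A_m t^m \subseteq \kk(X)[t] \, .
\]
So $\Bir(X)_{\leq d}$ consists of the transformations of $\overline{X}$ given by forms
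of degree $d$. These sets make up the filtration of \cite[Definition~4.1]{RUvS25}.

To recover it we do need the bound in step~\ref{Step.a} of the introduction. We prove
it by the classical dimension count for algebraic dependence, followed by a conductor
argument.

\begin{lemma}[{cf.~\cite[Proposition~2.2]{HS17}}]
\label{Lem.Inverse}
For every $d \geq 1$ there is $D \geq d$ such that
$\varphi^{-1} \in \Bir(X)_{\leq D}$ for all $\varphi \in \Bir(X)_{\leq d}$.
\end{lemma}

\begin{proof}
Let $r = \dim X$ and $s = d^r$. For large $m$, the Hilbert function
$m \mapsto \dim A_m$ is a polynomial of degree $r$. Thus $\dim A_{dm+s} / \dim A_m$
tends to $s$, and we can fix $m \geq 1$ with $(s+1) \dim A_m > \dim A_{dm+s}$.

The integral closure of $R$ in its fraction field $\kk(X)(t)$ is a finite $R$-module,
so some non-zero element of $R$ multiplies it into $R$. Let $c t^e$ be a non-zero term
of this element. Comparing coefficients, we see that $cz \in A_{m+e}$ whenever
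$z \in \kk(X)$ and $z t^m$ is integral over $R$.

Now let $f \in P_d$ be a formula for $\varphi$, and fix $i$. By the choice of $m$, the
linear map
\[
A_m^{s+1} \to A_{dm+s} \, , \qquad
(b_0, \ldots, b_s) \mapsto f_0^m \sum_{j=0}^s \varphi^*(b_j) \, x_i^j
\]
has a non-zero kernel. Hence $y_i = (\varphi^{-1})^*(x_i)$ is a root of a non-zero
polynomial with coefficients $b_j t^m \in R$. If $b t^m$ is the leading coefficient,
then $b y_i t^m$ is integral over $R$. So $y_i = (c b y_i)/(c b)$ is a quotient of two
elements of $A_{m+e}$. Putting $y_1, \ldots, y_n$ over a common denominator shows that
$D = \max\{d, n(m+e)\}$ works.
\end{proof}

\begin{corollary}
In Theorem~\ref{Thm.Main}, the varieties and morphisms can be chosen so that the $d$-th
image is $\Bir(X)_{\leq d}$ for every $d$.
\end{corollary}

\begin{proof}
With $D$ as in Lemma~\ref{Lem.Inverse}, let $H_d' = H_D \cap (P_d \times P_D)$. This
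set is closed in $H_D$, so $\pi_D$ restricts to a closed morphism
$H_d' \to \Bir(X)$, whose image is $\Bir(X)_{\leq d}$. Since $H_d \subseteq H_d'$, the
lifting property and the description of the topology carry over.
\end{proof}

\end{document}
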